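\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\I}{\operatorname{Im}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\B}{\mathcal{B}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmdB}{Theorem (de Bruijn)}
\newtheorem*{thmW}{Theorem (Walsh)}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\title{Sharp Bounds for the P\'olya-Wiman Property of Differential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ denote differentiation, and let $\phi$ be a real formal power series with $\log(\phi(x)/\phi(0))=\alpha x-\sigma x^2+\sum_{k\ge3}\beta_kx^k$ and $\sigma>0$. By a theorem of Kim and Kim, the iterates of $\phi(D)$ eventually make all the zeros of a real polynomial real. We show that, unless $\phi$ represents a Laguerre-P\'olya function, the number of iterations needed for the polynomials of degree at most $d$ with zeros in $|\I z|\le\Delta$ is of the exact order
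$\Delta^2+d\,(1+\max_{3\le k\le d}|\beta_k|^{2/(k-2)})$.
We also show that a real entire function $f\not\equiv0$ eventually has only real zeros under the iterates of every convergent $\phi$ of this kind if and only if $f$ is of exponential type and $f'(z)/f(z)\to0$ uniformly as $\I z\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

An entire function is called \emph{real} if it maps the real line into itself. For such a function $f$, let $Z_C(f)$ be the number of its nonreal zeros, counted with multiplicity, with the convention $Z_C(0)=0$. The \emph{Laguerre-P\'olya class} $\LP$ consists of the functions $e^{-\gamma x^2}g(x)$, where $\gamma\ge0$ and $g$ is a real entire function of genus at most $1$ with $Z_C(g)=0$. It is closed under differentiation. According to the P\'olya-Wiman theorem, repeated differentiation removes all the nonreal zeros from the product of a real polynomial and a member of $\LP$.

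The same question can be asked of other differential operators, and we adopt the terminology of \cite{KK} for it. Let $\phi(x)=\sum\alpha_nx^n$ be a real formal power series. If $f$ is entire and $\sum\alpha_nf^{(n)}$ converges locally uniformly, the sum is denoted by $\phi(D)f$ and we write $f\in\dom\phi(D)$. The classes $\dom\phi(D)^m$ are defined by iteration. The series $\phi$ has the \emph{P\'olya-Wiman property} with respect to a real entire function $f$ if $f\in\dom\phi(D)^m$ for every $m$ and $Z_C(\phi(D)^mf)=0$ for all large $m$. We call $\phi$ \emph{admissible} if $\phi(0)\ne0$ and $\phi''(0)\phi(0)-\phi'(0)^2<0$. This means that, as formal power series,
\[
\log\frac{\phi(x)}{\phi(0)}=\alpha x-\sigma x^2+\sum_{k=3}^\infty\beta_kx^k\qquad\text{with }\sigma>0 .
\]

The following result is due to M.-H. Kim and Y.-O. Kim \cite[Theorem 1.1]{KK}. The case $\alpha=0$ had been proved by T. Craven and G. Csordas \cite[Theorem 2.4]{CC}.

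\begin{thmA}
If $\phi$ is admissible and $f$ is a nonconstant real polynomial, then the zeros of $\phi(D)^mf$ are real and simple for all sufficiently large $m$.
\end{thmA}

\begin{remark}
No other series with $\phi(0)\ne0$ has the P\'olya-Wiman property with respect to every real polynomial \cite{KK}. Theorem A is proved by passing to a limit with the degree fixed, and the proof does not show how large $m$ has to be.
\end{remark}

For transcendental functions there are a positive result \cite[Section 3]{CC} and a negative one \cite[Theorem 1.3]{KK}.

\begin{thmB}
If $\phi\in\LP$ is not of the form $ce^{\gamma x}$, then $\phi$ has the P\'olya-Wiman property with respect to every real entire function of order less than $2$ with finitely many nonreal zeros.
\end{thmB}

\begin{thmC}
If a real formal power series $\phi$ does not represent a member of $\LP$, then some $f\in\LP$ of genus $0$ satisfies $f\in\dom\phi(D)^m$ and $Z_C(\phi(D)^mf)=\infty$ for all $m\ge1$.
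\end{thmC}

\begin{remark}
More recently, Campbell \cite{C} and Campbell and Jalowy \cite{CJ} found the limiting distribution of the zeros of $\phi_d(D)x^d$ as $d\to\infty$, for suitable symbols $\phi_d$ in $\LP$ or, in \cite{CJ}, with zeros in a strip. Such limit theorems do not decide whether every zero is real. Holland \cite{H} proved reality of the zeros, in a range of growing degrees, for the Jensen polynomials of the Riemann $\xi$-function. We know of no earlier bound for $m$ in Theorem A in terms of the degree, and of no general counterpart of Theorem B for symbols outside $\LP$.
\end{remark}

In this paper we find the exact order of the number of iterations in Theorem A, and we determine the entire functions to which that theorem extends for all convergent admissible $\phi$. Put $S(\Delta)=\{z:|\I z|\le\Delta\}$, and for admissible $\phi$ put
\[
L_d=\max\Big[\{1\}\cup\big\{(|\beta_k|\sigma^{-k/2})^{1/(k-2)}:3\le k\le d\big\}\Big],\qquad L=\sup_dL_d .
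\]
Thus $L<\infty$ exactly when $\phi$ has a positive radius of convergence, in which case we call $\phi$ \emph{convergent}.

\begin{theorem}
Suppose that $\phi$ is admissible, $0<\epsilon\le1/2$, and that $f$ is a real polynomial of degree $d\ge1$ whose zeros lie in $S(\Delta)$. Then the zeros of $\phi(D)^mf$ are real and simple whenever
\[
m\ge\max\left\{\frac{\Delta^2}{2(1-\epsilon)\sigma},\ \frac{300}{\epsilon^3}\,dL_d^2\right\}.
\]
\end{theorem}

Let $m_\phi(d,\Delta)$ be the least positive integer $m_0$ such that $Z_C(\phi(D)^mf)=0$ for all $m\ge m_0$ and all real polynomials $f$ of degree at most $d$ with zeros in $S(\Delta)$. If $\phi\in\LP$, then $m_\phi(d,0)=1$ by the Hermite-Poulain theorem. For every other admissible series, convergent or not, Theorem 1.1 is sharp up to a constant factor.

\begin{theorem}
Suppose that $\phi$ is admissible and does not represent a member of $\LP$. Then there is a constant $c>0$, depending only on $\phi$, such that
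\[
c\,(\Delta^2+dL_d^2)\le m_\phi(d,\Delta)\le\frac{\Delta^2}{\sigma}+2400\,dL_d^2+1\qquad(d\ge2,\ \Delta\ge0).
\]
\end{theorem}

Theorem C shows that no restriction on growth alone extends Theorem A to transcendental functions. A restriction on the logarithmic derivative does, and it allows infinitely many nonreal zeros.

\begin{theorem}
Suppose that $\phi$ is admissible and convergent, $0<\tau\le(256L\sqrt\sigma)^{-1}$, $Y\ge0$, and that $f\not\equiv0$ is a real entire function of exponential type with
\[
|f'(z)|\le\tau|f(z)|\qquad(\I z>Y).\tag{1.1}
\]
Then $f\in\dom\phi(D)^m$ for all $m$, and the zeros of $\phi(D)^mf$ are real and simple whenever $m\ge(Y+\tau^{-1})^2/\sigma$.
\end{theorem}

A condition of this kind is also necessary.

\begin{theorem}
Suppose that $f\not\equiv0$ is a real entire function. Then the following are equivalent.
\begin{enumerate}
\item Every convergent admissible $\phi$ has the P\'olya-Wiman property with respect to $f$.
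\item For every convergent admissible $\phi$ there is at least one $m\ge1$ such that $f\in\dom\phi(D)^m$ and $Z_C(\phi(D)^mf)=0$.
\item $f$ is of exponential type, and $f'(x+iy)/f(x+iy)\to0$ as $y\to\infty$, uniformly in $x\in\mathbb R$.
\end{enumerate}
\end{theorem}

\begin{remarks}
(1) Theorem 1.1 may be viewed as a counterpart, in finite degree, of the result of Bercovici and Voiculescu \cite{BV} that a small analytic perturbation of the $R$-transform of the semicircle law is the $R$-transform of a probability measure.

(2) Some bound on $\tau$ is needed in Theorem 1.3. The polynomial $\phi(x)=1-x^2-x^4$ is admissible, and $\phi(D)f=f$ for $f(x)=2+\cos x$. We have not tried to optimize the numerical constants.
\end{remarks}

In Section 2 we exhibit classes of functions with only real zeros which are invariant under operators that do not preserve $\LP$ (Theorem 2.1), and deduce Theorem 1.1. The lower bound of Theorem 1.2 is proved in Section 3. In Section 4 we derive Theorem 1.3 from Theorem 2.1, and obtain Theorem 1.4 by a category argument. Section 5 contains some consequences, among them a refinement of a theorem of de Bruijn for polynomials with zeros in a disk.

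\section{Proof of Theorem 1.1}

We write $M^d(x)=x^d$, and $D(a;r)$ for the open disk with center $a$ and radius $r$. If $f$ is of exponential type at most $\tau$ and $t>\tau$, then $|f^{(n)}(z)|\le Kt^ne^{t|z|}$ with $K$ independent of $n$ and $z$. Hence, for $\chi$ analytic in a disk $D(0;r)$ with $r>\tau$, the function $\chi(D)f$ is defined and is of exponential type at most $\tau$. Products of symbols correspond to compositions of operators, and $\chi(D)f$ depends continuously on $\chi$ with respect to locally uniform convergence. In particular, an operator $\exp(\psi(D))$ is invertible. A function of exponential type without zeros has the form $ce^{\lambda x}$ and is an eigenfunction of the inverse. So if $f\not\equiv0$ has a zero, the same is true of $\exp(\psi(D))f$.

If $\tilde\phi(x)=\phi(0)^{-1}e^{-\alpha x/\sqrt\sigma}\phi(x/\sqrt\sigma)$ and $\tilde f(x)=f(\sqrt\sigma x)$, then
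\[
\big(\tilde\phi(D)^m\tilde f\big)(x)=\phi(0)^{-m}\big(\phi(D)^mf\big)(\sqrt\sigma x-m\alpha).
\]
This substitution leaves $L_d$ unchanged and replaces $\Delta$, $Y$, $\tau$ by $\Delta/\sqrt\sigma$, $Y/\sqrt\sigma$, $\tau\sqrt\sigma$. In proving Theorems 1.1--1.3 we may therefore assume that
\[
\phi(x)=\exp(-x^2+h(x)),\quad h(x)=\sum_{k\ge3}\beta_kx^k,\quad|\beta_k|\le L_d^{k-2}\ \ (3\le k\le d).\tag{2.1}
\]

Two classical theorems will be used. The first follows from \cite[Theorem 8]{dB}, because $\cos^n(\sqrt{2s/n}\,x)\to e^{-sx^2}$. For the second, see \cite{W} or \cite[Chapter 5]{RS}.

\begin{thmdB}
If $g\not\equiv0$ is a real entire function of exponential type with zeros in $S(\Delta)$, and $2s\ge\Delta^2$, then $\exp(-sD^2)g$ has only real zeros.
\end{thmdB}

\begin{thmW}
If $\chi$ is a real formal power series, $\chi(0)\neq0$ and $Z_C(\chi(D)M^d)=0$, then $Z_C(\chi(D)q)=0$ for every real polynomial $q$ of degree $d$ with $Z_C(q)=0$.
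\end{thmW}

For $\rho>0$ let $\B(\rho)$ be the class of real entire functions $F$ which have at least one zero, have only real and simple zeros, and satisfy
\[
|F^{(k)}(a)|\le\rho^{k-1}|F'(a)|\qquad(k\ge1)
\]
at every zero $a$. The Taylor expansion at a zero shows that such an $F$ is of exponential type at most $\rho$. We state two theorems on these classes, deduce Theorem 1.1 from them, and then prove them.

\begin{theorem}
Suppose that $\psi(x)=-\gamma x^2+\sum_{k\ge3}c_kx^k$ is a real power series with radius of convergence greater than $\rho$, and that
\[
\sum_{k\ge3}k(k-1)|c_k|\rho^{k-2}<2\gamma.\tag{2.2}
\]
Then $\exp(\psi(D))$ maps $\B(\rho)$ into itself.
\end{theorem}

\begin{theorem}
If $s>0$ and $d\ge1$, then $\exp(-sD^2)M^d\in\B\big(\sqrt{3d/s}\big)$.
\end{theorem}

\begin{proof}[Proof of Theorem 1.1]
Assume (2.1). The $\beta_k$ with $k>d$ do not affect $\phi(D)^mf$, so we may take them to be $0$. Put $s=\epsilon m/2$ and $\rho=\sqrt{3d/s}$. The hypothesis on $m$ gives $L_d\rho<\epsilon/7$. Since $\sum_{k\ge2}k(k-1)t^{k-2}=2(1-t)^{-3}$, we have
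\[
\sum_{k\ge3}k(k-1)|\beta_k|\rho^{k-2}\le2(1-\epsilon/7)^{-3}-2<\epsilon .
\]
The last inequality holds at $\epsilon=1/2$, and hence for $0<\epsilon\le1/2$ by convexity. Thus $\psi(x)=-sx^2+mh(x)$ satisfies (2.2). Put $\chi(x)=\exp(-sx^2+\psi(x))$. By Theorems 2.1 and 2.2, $\chi(D)M^d$ has $d$ real and simple zeros.

Let $q=\exp(-(1-\epsilon)mD^2)f$. Then $q$ has only real zeros by de Bruijn's theorem, and so does $F=\phi(D)^mf=\chi(D)q$ by Walsh's theorem.

For small $t>0$ the polynomial $(1+t^2D^2)\chi(D)M^d$ still has only real zeros, so $F+t^2F''$ has only real zeros, again by Walsh's theorem. If $F$ had a zero $a$ of multiplicity $n\ge2$, then $t^{-n}(F+t^2F'')(a+tx)$ would tend to a nonzero multiple of $x^{n-2}(x^2+n(n-1))$ as $t\to0$. This contradicts Hurwitz's theorem, so the zeros of $F$ are simple.
\end{proof}

The proof of Theorem 2.1 requires three lemmas. When $F$ and $r$ are given, $\Omega(r)$ denotes the set of points at distance at least $r$ from every zero of $F$.

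\begin{lemma}
Suppose that $F$ is a real entire function of exponential type with at least one zero, and that its zeros are real, simple and more than $2r$ apart. If $|F^{(k)}/F|\le K$ on the boundary of $\Omega(r)$, then $|F^{(k)}/F|\le K$ on $\Omega(r)$.
\end{lemma}

\begin{proof}
By Hadamard's theorem, $u=F'/F$ differs by a constant from
\[
\sum_{F(b)=0}\left(\frac1{z-b}+\frac b{1+b^2}\right).\tag{2.3}
\]
The zeros are separated. Considering $|b|\le2|z|$ and $|b|>2|z|$ in turn, we see that the sum of the moduli of the terms of (2.3) is $O(\log|z|)$ as $z\to\infty$ in $\Omega(r)$. Also $u',u'',\dots$ are bounded on $\Omega(r)$. The function $w=F^{(k)}/F$ is a polynomial in $u$ and its derivatives. Hence, for a fixed zero $a$ and any $n\ge1$, $w(z)^n/(z-a)\to0$ as $z\to\infty$ in $\Omega(r)$. The maximum principle gives $|w(z)|^n\le K^n|z-a|/r$. Take $n$-th roots and let $n\to\infty$.
\end{proof}

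For a zero $b$ of $F$ we write $F_b(z)=F(z)/(z-b)$.

\begin{lemma}
Suppose that $F\in\B(1)$. Then the following hold.
\begin{enumerate}
\item The zeros of $F$ are more than $1$ apart, and $|F^{(k)}|\le5|F|$ on $\Omega(1/2)$ for all $k$.
\item If $a,b$ are distinct zeros and $Q(z)=F(z)/((z-a)(z-b))$, then $|Q^{(k)}(a)|\le|Q(a)|$ for all $k$.
\item For each $k\ge1$ there is a constant $C_k$ such that, locally uniformly,
\[
F^{(k)}=C_kF+\sum_{F(b)=0}\frac{F^{(k)}(b)}{F'(b)}\left(F_b+\frac b{1+b^2}F\right).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be a zero. After a translation and multiplication by a constant, $a=0$ and $F'(0)=1$. Then
\[
|F(z)-z|\le e^{|z|}-1-|z|,\qquad|F^{(k)}(z)|\le e^{|z|}\quad(k\ge1).\tag{2.4}
\]
So $F(z)\ne0$ for $0<|z|\le1$, and $|F^{(k)}/F|\le\sqrt e/(2-\sqrt e)<5$ for $|z|=1/2$. Now (1) follows from Lemma 2.3.

For (2), write $F(z)/z=\sum R_lz^l$, where $|R_l|\le1/(l+1)!$ and $\sum R_lb^l=0$. The $k$-th Taylor coefficient of $Q(z)/Q(0)=(1-z/b)^{-1}\sum R_lz^l$ is
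\[
\sum_{l\le k}R_lb^{l-k}=-\sum_{l>k}R_lb^{l-k}.
\]
If $|b|\ge k+1$, each of the $k+1$ terms on the left has modulus at most $1/(k+1)!$. If $|b|\le k+1$, the right side has modulus at most
\[
\frac1{(k+1)!}\sum_{n\ge1}\Big(\frac{k+1}{k+2}\Big)^n=\frac1{k!}.
\]
In both cases the coefficient is at most $1/k!$ in modulus.

For (3), multiply the terms of (2.3) by the bounded numbers $F^{(k)}(b)/F'(b)$ and subtract the resulting sum from $F^{(k)}/F$. The difference is entire. It is $O(\log|z|)$ on $\Omega(1/2)$, hence in the whole plane by the maximum principle. Therefore it is constant.
\end{proof}

\begin{lemma}
Suppose that $\psi$ is a polynomial which satisfies the assumptions of Theorem 2.1 with $\rho=1$. Then there is a $t_0>0$ such that $1+t\psi(D)$ maps $\B(1)$ into itself for $0<t<t_0$.
\end{lemma}

\begin{proof}
Let $F\in\B(1)$, $\chi=1+t\psi$ and $G=\chi(D)F$. In this proof the implied constants, and the meaning of ``small $t$'', depend only on $\psi$.

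By Lemma 2.4(1), $|G-F|<|F|$ on $\Omega(1/2)$ for small $t$. So $G$ has no zeros there, and by Rouch\'e's theorem it has exactly one zero in $D(a;1/2)$ for each zero $a$ of $F$. This zero is simple, and it is real by symmetry. Fix $a$, call the corresponding zero $y$, and normalize so that $a=0$ and $F'(0)=1$. By (2.4),
\[
|y|/2\le|F(y)|=t\,|\psi(D)F(y)|=O(t).
\]

For each zero $b$ of $F$ put $p_b=(\chi(D)F_b)(y)$. We claim that all the $p_b$ are positive for small $t$. Since $F_0(0)=1$ and $|F_0^{(k)}(0)|\le1$ for all $k$, we have $p_0=1+O(t)$. Let $b\ne0$. Leibniz's rule gives
\[
\eta(D)\big((z-c)g\big)=(z-c)\,\eta(D)g+\eta'(D)g
\]
for every polynomial $\eta$, constant $c$ and entire function $g$. We apply it first to $F=(z-b)F_b$, using $G(y)=0$, and then to $F_b=zQ$, where $Q$ is as in Lemma 2.4(2). This yields
\[
(b-y)p_b=t\,(\psi'(D)F_b)(y)=t\big[(\psi''(D)Q)(y)+y\,(\psi'(D)Q)(y)\big].
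\]
By Lemma 2.4(2), $|Q^{(k)}(y)-Q^{(k)}(0)|\le(e^{|y|}-1)|Q(0)|$ for all $k$, and $Q(0)=-1/b$. Hence
\[
p_b=\frac t{b(b-y)}\left(2\gamma-\sum_{k\ge3}k(k-1)c_k\frac{Q^{(k-2)}(0)}{Q(0)}+O(t)\right).
\]
Here $b(b-y)>0$, because $|b|>1>|y|$. The claim now follows from (2.2) and Lemma 2.4(2).

Finally, apply $\chi(D)$ term by term to the expansion in Lemma 2.4(3) and evaluate at $y$. Since $(\chi(D)F)(y)=0$, we obtain
\[
G^{(k)}(y)=\sum_{F(b)=0}p_b\,\frac{F^{(k)}(b)}{F'(b)}\qquad(k\ge1).\tag{2.5}
\]
In particular $G'(y)=\sum p_b$. Therefore $|G^{(k)}(y)|\le G'(y)$ for all $k\ge1$, and $G\in\B(1)$.
\end{proof}

\begin{remark}
By (2.5), the ratios $F^{(k)}(b)/F'(b)$ are transformed by a stochastic matrix. For $k=2$, and for operators that preserve reality of the zeros of polynomials, a relation of this kind is central to the work of Garza-Vargas, Srivastava and Stier \cite{GSS}. Here the operator need not preserve reality. The positivity of the matrix comes instead from the bounds on the ratios for all $k$, which the matrix then reproduces.
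\end{remark}

\begin{proof}[Proof of Theorem 2.1]
After a dilation, $\rho=1$. Let $F\in\B(1)$, and let $\psi_N$ be the $N$-th partial sum of $\psi$, $N\ge3$. By Lemma 2.5 there is an integer $n_N\ge N$ such that
\[
G_N=\big(1+\psi_N(D)/n_N\big)^{n_N}F\in\B(1).
\]
The $G_N$ converge locally uniformly to $G=\exp(\psi(D))F$, which is not identically $0$ and has a zero. The zeros of $G_N$ are real and more than $1$ apart. By Hurwitz's theorem, each zero of $G$ is therefore real and simple, and is a limit of zeros of the $G_N$. The inequalities defining $\B(1)$ pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem 2.2]
The polynomial $H=\exp(-sD^2)M^d$ is a rescaled Hermite polynomial. As is well known, its zeros $a$ are real and simple, $|a|\le2\sqrt{2sd}$, and $2sH''=xH'-dH$. Differentiating $k$ times gives
\[
2sH^{(k+2)}=xH^{(k+1)}-(d-k)H^{(k)}.
\]
Put $\kappa=\sqrt{d/(2s)}$ and $b_k=|H^{(k)}(a)/H'(a)|$. Then $b_0=0$, $b_1=1$ and $b_{k+2}\le2\kappa b_{k+1}+\kappa^2b_k$. The number $\rho=\sqrt6\,\kappa=\sqrt{3d/s}$ satisfies $\rho^2\ge2\kappa\rho+\kappa^2$, so $b_k\le\rho^{k-1}$ by induction.
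\end{proof}

\section{Proof of Theorem 1.2}

Throughout this section $\phi$ is admissible and satisfies (2.1), $d\ge2$, and $m_\phi(d)=m_\phi(d,0)$. The lower bound rests on the next two theorems.

\begin{theorem}
There is an absolute constant $C$ such that $L_d^2\le C(1+m_\phi(d)/d)$.
\end{theorem}

\begin{theorem}
If $\liminf_{d\to\infty}m_\phi(d)/d=0$, then $\phi$ represents a member of $\LP$.
\end{theorem}

\begin{proof}[Proof of Theorem 1.2]
The upper bound is Theorem 1.1 with $\epsilon=1/2$. By Theorem 3.2 there is a $c_1>0$ with $m_\phi(d)\ge c_1d$ for all $d\ge2$. Theorem 3.1 then gives
\[
dL_d^2\le C(1+c_1^{-1})\,m_\phi(d)\le C(1+c_1^{-1})\,m_\phi(d,\Delta).
\]
Moreover $\phi(D)^m(x^2+\Delta^2)=x^2+\Delta^2-2m$, so $m_\phi(d,\Delta)\ge\Delta^2/2$. These two inequalities prove the lower bound.
\end{proof}

For $n\in\mathbb Z$ write $\phi(x)^n=\sum a_k(n)x^k$, and put
\[
P_n(x)=\sum_{k=0}^da_k(n)x^k,\qquad J_n(x)=\sum_{k=0}^d\frac{d!}{(d-k)!\,d^k}\,a_k(n)x^k .
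\]
Since $\phi^n=\exp(n\log\phi)$, each $a_k(n)$ is a polynomial in $n$ of degree at most $k$.

\begin{lemma}
Suppose that $n\ge m_\phi(d)$. Then $J_n$ has only real zeros, and
\[
|J_n(z)|\le e^{n|z|^2},\qquad|P_n(z)|\le2e^{30n|z|^2}\qquad(z\in\mathbb C).
\]
\end{lemma}

\begin{proof}
We have $J_n(x)=(x/d)^d(\phi(D)^nM^d)(d/x)$, so $J_n(x)=\prod_{j=1}^d(1-\xi_jx)$ with real $\xi_j$. From $a_1(n)=0$ and $a_2(n)=-n$ we get $\sum\xi_j=0$ and $\sum\xi_j^2\le2n$. The first bound follows from $|1-\xi z|^2\le\exp(-2\xi\RE z+\xi^2|z|^2)$.

Since $d!/(d-k)!\ge(d!)^{k/d}\ge(d/e)^k$, Cauchy's inequality gives $|a_k(n)|\le(e/R)^ke^{nR^2}$ for $k\le d$ and $R>0$. Take $R=2e|z|$ and sum over $k$ to get the second bound.
\end{proof}

\begin{proof}[Proof of Theorem 3.1]
Let $l=\lceil m_\phi(d)/d\rceil$ and $|z|\le l^{-1/2}$. Lemma 3.3 gives $|P_n(z)|\le2e^{60d}$ for the $d+1$ values $n=(d+j)l$, $0\le j\le d$. Lagrange interpolation in the variable $n$ yields
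\[
|P_{-dl}(z)|\le2e^{60d}\sum_{j=0}^d\frac{(3d)^d}{j!\,(d-j)!}\le2e^{60d}(6e)^d\le2e^{63d}.
\]
Thus $P_{dl}P_{-dl}-1$ is bounded by $e^{125d}$ for $|z|\le l^{-1/2}$. It has a zero of order at least $d+1$ at the origin, because $\phi^{dl}\phi^{-dl}=1$. By Schwarz's lemma its modulus is less than $1$ for $|z|\le R=e^{-125}l^{-1/2}$. Hence $P_{dl}$ has no zeros in this disk.

The function $\log P_{dl}$ vanishes at $0$ and has real part at most $31d$ in the disk. Its $k$-th Taylor coefficient is $dl\beta_k$ for $3\le k\le d$. By Carath\'eodory's inequality, $dl|\beta_k|\le62dR^{-k}$. Since $k\le3(k-2)$, it follows that
\[
|\beta_k|\le\big(62e^{375}\sqrt l\,\big)^{k-2}\qquad(3\le k\le d).
\]
So $L_d^2\le Cl$ with an absolute constant $C$.
\end{proof}

The proof of Theorem 3.2 uses the following known results.

(a) \cite[Theorem 4.1.9]{Ho} A sequence of subharmonic functions in $\mathbb C$ which are locally uniformly bounded above and vanish at $0$ has a subsequence converging in $L^1_{\rm loc}$, and almost everywhere, to a subharmonic function $v$ with $v(0)\ge0$. The Riesz measures then converge vaguely.

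(b) \cite[Chapter I, Theorem 11]{Le} Let $g$ be entire, $g(0)=1$, $R>0$ and $0<\eta<1$. For $|z|\le R$, outside some disks whose radii have sum at most $4\eta R$,
\[
\log|g(z)|\ge-\Big(2+\log\frac{3e}{2\eta}\Big)\log\max_{|w|=2eR}|g(w)| .
\]

(c) \cite[Chapter VII, Theorem 2]{Le} A real meromorphic function with nonpositive imaginary part in the upper half plane has the form
\[
-2\gamma z+c+\sum_bA_b\Big(\frac1{z-b}+\frac b{1+b^2}\Big),
\]
where $\gamma\ge0$, $c$ and the poles $b$ are real, $A_b>0$ and $\sum A_b/(1+b^2)<\infty$. Consequently, a real entire function $\phi$ with no nonreal zeros and $\I(\phi'/\phi)\le0$ in the upper half plane belongs to $\LP$.

The first half of the proof is in the spirit of Gonchar's theorem \cite{G} that a function admitting very rapid rational approximation is single-valued.

\begin{proof}[Proof of Theorem 3.2]
Let $d\to\infty$ along a sequence on which $m_\phi(d)/d\to0$, and put $n=\max\{m_\phi(d),\lceil\sqrt d\,\rceil\}$. Then $n/d\to0$ and $(\log d)/n\to0$. We pass to subsequences without further mention. Theorem 3.1 shows that $L<\infty$, so $\phi$ is analytic and has no zeros in some closed disk $|z|\le2r_0$.

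We first prove that $\phi$ is entire. Write $P=P_n$ and $Q=P_{n+1}$. By Lemma 3.3 and (a), $n^{-1}\log|P|$ converges to a subharmonic function $v$. The zero counting measures of $P$, divided by $n$, converge to the Riesz measure $\mu$ of $v$. For $|z|\le r_0$, Cauchy's inequality gives $|P-\phi^n|\le2^{-d}e^{O(n)}$, so $P/\phi^n\to1$. Hence $v=\log|\phi|$ in $D(0;r_0)$.

The polynomial $W=nPQ'-(n+1)P'Q$ has a zero of order at least $d$ at the origin, because $P$ and $Q$ agree with $\phi^n$ and $\phi^{n+1}$ modulo $x^{d+1}$. By Lemma 3.3, $|W|\le e^{O(n)}$ on each fixed disk. By Schwarz's lemma, then, $|W|\le2^{-d}e^{O(n)}$ on each fixed disk.

Fix $z_0\in\mathbb C$ and $0<r_1<r_2$. Apply (b) to $PQ$, with $R>|z_0|+r_2$ and $8\eta R<r_2-r_1$. We obtain a radius $r\in(r_1,r_2)$, depending on $d$, such that $|PQ|\ge e^{-O(n)}$ on the circle $|z-z_0|=r$. If $N_P$ and $N_Q$ are the numbers of zeros of $P$ and $Q$ inside this circle, then
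\[
nN_Q-(n+1)N_P=\frac1{2\pi i}\int_{|z-z_0|=r}\frac W{PQ}\,dz\to0 .
\]
The left side is an integer, so it is eventually $0$, and then $n$ divides $N_P$. In the limit we find an integer $N$ with
\[
\mu(D(z_0;r_1))\le N\le\mu(\bar D(z_0;r_2)).
\]
Letting $r_1$ and $r_2$ decrease to any $t\ge0$ shows that $\mu(\bar D(z_0;t))$ is an integer. This quantity is right continuous in $t$, so it equals $\mu(\{z_0\})$ for small $t$. Thus $\mu$ is a locally finite sum of point masses with integer weights. By Weierstrass's theorem, $v=\log|\Phi|$ for some entire function $\Phi$. Since $|\Phi|=|\phi|$ near $0$, $\phi$ is a constant multiple of $\Phi$, and so it is entire.

Termwise integration now gives
\[
J_n(z)=\frac{d!}{2\pi d^d}\int_{-\pi}^{\pi}\phi(ze^{i\theta})^n\exp(de^{i\theta}-id\theta)\,d\theta .
\]
Since $d!\le e\sqrt d\,(d/e)^d$, it follows that
\[
|J_n(z)|\le e\sqrt d\,\max_\theta|\phi(ze^{i\theta})|^ne^{-d(1-\cos\theta)}.
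\]
As $d/n\to\infty$ and $(\log d)/n\to0$, we get $\limsup n^{-1}\log|J_n(z)|\le\log|\phi(z)|$ for every $z$.

By Lemma 3.3 and (a), $n^{-1}\log|J_n|$ converges to a subharmonic function $w$ with $w(0)\ge0$. We have $w\le\log|\phi|$ almost everywhere, and hence everywhere, both sides being subharmonic. The maximum principle, applied to $w-\log|\phi|$, gives $w=\log|\phi|$ in $D(0;r_0)$.

The $J_n$ have only real zeros, so $w$ is harmonic in the upper half plane and $\partial w/\partial y\ge0$ there. In particular $w$ is finite there, so $\phi$ has no nonreal zeros. By the identity theorem, $w=\log|\phi|$ in the whole upper half plane. Therefore $\I(\phi'/\phi)=-\partial w/\partial y\le0$, and $\phi\in\LP$ by (c).
\end{proof}

\section{Proof of Theorems 1.3 and 1.4}

Let $f\not\equiv0$ be a real entire function of exponential type which satisfies (1.1). Its zeros lie in $S(Y)$, since $f'/f$ has a pole at each of them. Integrating $f'/f$ along rays shows that the indicator function of $f$ is at most $\tau$ in every nonreal direction. The indicator is continuous, so the type of $f$ is at most $\tau$. The next theorem takes the place of Theorem 2.2.

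\begin{theorem}
Suppose that $f\not\equiv0$ is a real entire function of exponential type which has a zero and satisfies (1.1), and that $2s\ge(Y+\tau^{-1})^2$. Then $\exp(-sD^2)f\in\B(32\tau)$.
\end{theorem}

\begin{proof}[Proof of Theorem 1.3]
Assume (2.1). Then $\phi$ is analytic and has no zeros in $D(0;1/L)$, and $\tau<1/L$. So $f\in\dom\phi(D)^m$ for all $m$. If $f$ has no zeros, then $f(x)=ce^{\lambda x}$ and $\phi(D)^mf=\phi(\lambda)^mf$ has none either. Otherwise Theorem 4.1 gives $F=\exp(-mD^2/2)f\in\B(\rho)$ with $\rho=32\tau\le1/(8L)$. Since
\[
\sum_{k\ge3}k(k-1)|\beta_k|\rho^{k-2}\le2(8/7)^3-2<1,
\]
the series $\psi(x)=-mx^2/2+mh(x)$ satisfies (2.2). By Theorem 2.1, $\phi(D)^mf=\exp(\psi(D))F\in\B(\rho)$.
\end{proof}

Recall that if $g\in\LP$, then $|g(x+iy)|$ is an even function of $y$ which does not decrease for $y\ge0$.

\begin{lemma}
Suppose that $g\in\LP$, $t>0$, $Y>0$, and that $|g'/g|\le t$ for $\I z\ge Y$. Then $|g^{(k)}(z)|\le e\sqrt k\,t^k|g(z)|$ for $\I z\ge Y$ and $k\ge1$.
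\end{lemma}

\begin{proof}
Let $\I z\ge Y$ and $w\in\mathbb C$, and put $z^*=\RE(z+w)+i\max\{Y,|\I(z+w)|\}$. Then $|z^*-z|\le|w|$, so
\[
|g(z+w)|\le|g(z^*)|\le e^{t|w|}|g(z)|.
\]
Apply Cauchy's inequality on $|w|=k/t$, and use $k!\le e\sqrt k\,(k/e)^k$.
\end{proof}

The proof of Theorem 4.1 applies de Bruijn's theorem to real pencils of functions. Pencils are used in the same way in the usual proof that operators preserving reality of zeros do not decrease the least gap between zeros, a result which goes back to M. Riesz; see \cite{BKS}.

\begin{proof}[Proof of Theorem 4.1]
After a dilation, $\tau=1$. Put $u=f'/f$ and let $\I z>Y+1$. Summing over the zeros $\zeta$ of $f$, we have by Hadamard's theorem
\[
-\I u(z)=\sum\frac{\I(z-\zeta)}{|z-\zeta|^2}\ge\sum\frac1{|z-\zeta|^2}\ge|u'(z)|,
\]
and $\I u(z)<0$. Since $|u|\le1$ and $f''/f=u^2+u'$, it follows that $|\I(f''/f)|\le3|\I u|$. For $0<t<\pi$, the imaginary part of $\int_0^tu(z+x)\,dx$ lies in $(-\pi,0)$, so $f(z+t)/f(z)$ is not real. Hence, if $g$ is one of the functions
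\[
f(z+t)\quad(0<t<\pi),\qquad f'(z)+cf''(z)\quad(-1/3<c<1/3),
\]
then for every real $\theta$ the zeros of $g-\theta f$ lie in $S(Y+1)$.

Put $F=\exp(-sD^2)f$ and $G=\exp(-sD^2)g$. By de Bruijn's theorem, $F$ and all the functions $G-\theta F$ have only real zeros. None of them is identically $0$, and $F$ has a zero. Thus $G/F$ takes no real value in the upper half plane. Its imaginary part is negative there when $c=0$ and when $t$ is small, because $\I(F'/F)<0$. By continuity in $c$ and $t$, it is negative in all cases. So the poles of $G/F$ are simple and have positive residues.

Let $a$ be a zero of $F$. Choosing $t$ with $F(a+t)\ne0$, we see that $a$ is simple. Furthermore,
\[
\frac{F(a+t)}{F'(a)}\ge0\quad(0<t<\pi),\qquad1+c\,\frac{F''(a)}{F'(a)}\ge0\quad(|c|<1/3).
\]
Since $F$ changes sign at each zero, the zeros are at least $\pi$ apart. Also $|F''(a)|\le3|F'(a)|$.

For $|z-a|\le1$ we now have, summing over the other zeros $b$,
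\[
\left|\frac{F'(z)}{F(z)}-\frac1{z-a}\right|=\left|\frac{F''(a)}{2F'(a)}+\sum_{b\ne a}\Big(\frac1{z-b}-\frac1{a-b}\Big)\right|\le\frac32+\sum_{n=1}^\infty\frac2{n\pi(n\pi-1)}<2 .
\]
Integration gives $|F(a+i)|\le e^2|F'(a)|$. Lemma 2.3 with $r=1$ gives $|F'/F|\le3$ for $\I z\ge1$. Since $F$ and its derivatives belong to $\LP$, Lemma 4.2 yields
\[
|F^{(k)}(a)|\le|F^{(k)}(a+i)|\le e^3\sqrt k\,3^k|F'(a)|\le32^{k-1}|F'(a)|\qquad(k\ge3).
\]
The case $k=2$ was settled above, so $F\in\B(32)$.
\end{proof}

\begin{proof}[Proof of Theorem 1.4]
Theorem 1.3 shows that (3) implies (1), and (1) clearly implies (2). Assume (2), and let $r>0$. The series of $(1+x^2/r^2)^{-1}$ is admissible, so $\sum(-1)^nr^{-2n}f^{(2n)}$ converges locally uniformly. This gives $f^{(n)}(0)=O(r^n)$. As $r$ is arbitrary, $f$ is of exponential type $0$. We may assume that $f$ is not constant.

Fix $r>0$. Let $A$ be the Banach algebra of real power series $\eta=\sum\eta_kx^k$ with $\|\eta\|=\sum|\eta_k|r^k<\infty$, and let $U$ be the open subset where $\eta''(0)<0$. If $\psi\in U$, then $e^\psi$ is admissible and convergent. By (2), $U$ is the union of the sets
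\[
E_m=\{\psi\in U:Z_C(\exp(m\psi(D))f)=0\}\qquad(m=1,2,\dots),
\]
and these are closed in $U$ by Hurwitz's theorem. By Baire's theorem some $E_m$ has an interior point $\psi_0$, which we may take to be a polynomial. Put $g=\exp(m\psi_0(D))f$. Since $\log(1+\eta)\to0$ in $A$ as $\eta\to0$, there is a $\delta>0$ such that
\[
(1+\eta(D))g\ \text{ has no nonreal zeros}\qquad(\eta\in A,\ \|\eta\|<\delta).\tag{4.1}
\]

The function $g$ is nonconstant and of type $0$, so it has zeros, and they are real. Put $u=g'/g$. For $y=\I z>0$ we have $\I u(z)<0$ and
\[
|u^{(l)}(z)|\le l!\sum_{g(a)=0}|z-a|^{-l-1}\le l!\,y^{-l}\,|\I u(z)|\qquad(l\ge1).\tag{4.2}
\]
By induction on $j$, the difference $g^{(j)}/g-u^j$ is a linear combination, with coefficients depending only on $j$, of products
\[
u^{i}u^{(l_1)}\cdots u^{(l_p)},\qquad p\ge1,\quad l_1,\dots,l_p\ge1,\quad i+\sum_{\nu=1}^p(l_\nu+1)=j.\tag{4.3}
\]

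We claim that $|u|<2r$ in some half plane $\I z\ge Y$. Choose $k$ with $4(k+2)2^{-k}<\delta$. Suppose that $\I z\ge Y>0$ and that $\lambda=u(z)/r$ has modulus at least $2$. Put $\omega=|\I\lambda|/|\lambda|>0$. By (4.2), $|u^{(l)}/u^{l+1}|\le l!\,\omega\,(2rY)^{-l}$ at $z$. If $Y$ is large in terms of $k$ and $r$, then (4.3) gives
\[
w_j:=\frac{g^{(j)}(z)}{r^jg(z)}=\lambda^j(1+e_j),\qquad|e_j|\le\frac\omega8\qquad(j=k,\,k+1).
\]
It follows that $|\I w_j|\le(j+1)\omega|\lambda|^j$, and that $T=\I(\bar w_kw_{k+1})$ satisfies $|T|\ge\omega|\lambda|^{2k+1}/2$. The real numbers $a=-\I w_{k+1}/T$ and $b=\I w_k/T$ therefore satisfy
\[
1+aw_k+bw_{k+1}=0,\qquad|a|+|b|\le4(k+2)2^{-k}<\delta .
\]
Then $\eta(x)=a(x/r)^k+b(x/r)^{k+1}$ violates (4.1) at $z$. This proves the claim.

By the claim, (4.2) and (4.3), $g^{(j)}/g-u^j\to0$ uniformly as $\I z\to\infty$, for each $j$. By Lemma 4.2, $|g^{(j)}/g|\le e\sqrt j\,(2r)^j$ for $\I z\ge Y$ and $j\ge1$. Hence, for every entire function $\chi$,
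\[
\frac{\chi(D)g}g-\chi(u)\to0\qquad\text{uniformly as }\I z\to\infty .
\]
We apply this to $\chi=e^{-m\psi_0}$ and to $x\chi(x)$, for which the operators give $f$ and $f'$. Since $\chi(u)$ stays away from $0$, we conclude that $f'/f-u\to0$ uniformly. Thus
\[
\limsup_{y\to\infty}\,\sup_x|f'(x+iy)/f(x+iy)|\le2r .
\]
As $r$ is arbitrary, (3) holds.
\end{proof}

\section{Some Consequences}

Theorems 1.1 and 1.2 show that the growth of $m_\phi(d,0)$ detects both convergence of $\phi$ and membership of $\LP$.

\begin{corollary}
Suppose that $\phi$ is admissible. If $\phi\in\LP$, then $m_\phi(d,0)=1$ for all $d$. If $\phi$ is convergent and $\phi\notin\LP$, then $m_\phi(d,0)/d$ lies between two positive constants. If $\phi$ is not convergent, then $m_\phi(d,0)/d\to\infty$.
\end{corollary}

For instance, if $\kappa>0$ and $\phi(x)=\exp(-x^2+\sum_{k\ge3}(k!)^\kappa x^k)$, then $m_\phi(d,0)$ is of the exact order $d^{1+2\kappa}$. Our arguments do not decide whether $m_\phi(d,0)/d$ has a limit in the second case of the corollary.

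Next we give a condition on the zeros which implies (3) of Theorem 1.4.

\begin{corollary}
Suppose that $f\not\equiv0$ is a real entire function of genus $0$ with zeros in some strip $S(\Delta)$. Suppose also that there are $K>0$ and $0\le\kappa<1$ such that each vertical strip of width $\ell\ge1$ contains at most $K\ell^\kappa$ zeros, counted with multiplicity. Then every convergent admissible $\phi$ has the P\'olya-Wiman property with respect to $f$.
\end{corollary}

\begin{proof}
Let $z=x+iy$ with $y\ge\max\{1,2\Delta\}$. Grouping the zeros $\zeta$ according to the size of $|\RE\zeta-x|$, we get
\[
\left|\frac{f'(z)}{f(z)}\right|\le\sum\frac1{|z-\zeta|}\le\frac{2K(2y)^\kappa}y+\sum_{j\ge0}\frac{K(2^{j+2}y)^\kappa}{2^jy}=O(y^{\kappa-1}).
\]
A function of genus $0$ is of exponential type, so Theorem 1.4 applies.
\end{proof}

An example is $\prod_{n\ge1}\big((x-n^2)^2+1\big)/(n^4+1)$, which has infinitely many zeros, none of them real.

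Finally, if the zeros of a real polynomial $f$ lie in $|z|\le R$, de Bruijn's theorem makes those of $\exp(-sD^2)f$ real for $s\ge R^2/2$. Theorems 2.1 and 2.2 improve this by a factor of the order of the degree.

\begin{corollary}
Suppose that $R>0$ and that $f$ is a real polynomial of degree $d\ge1$ whose zeros lie in $|z|\le R$. Then the zeros of $\exp(-sD^2)f$ are real and simple whenever $s\ge1000R^2/d$.
\end{corollary}

\begin{proof}
We may assume that $f$ is monic. Then $f=\chi(D)M^d$ with
\[
\chi(x)=\sum_{k=0}^d\frac{(d-k)!}{d!}\,e_k\,(-x)^k,
\]
where $e_k$ is the $k$-th elementary symmetric function of the zeros. By the Grace-Walsh coincidence theorem \cite[Chapter 3]{RS}, a symmetric multiaffine function of points of a closed disk keeps its value when all the points are replaced by a suitable single point of the disk. So for each $x$ there is a $\zeta$ with $|\zeta|\le R$ and $\chi(x)=\sum_{k\le d}(-\zeta x)^k/k!$. If $|x|\le d/(8R)$, this sum differs from $e^{-\zeta x}$ by at most $\sum_{k>d}(e/8)^k<e^{-d/8}$. Hence $0<|\chi(x)|\le e^{d/8}$ in this disk. By Carath\'eodory's inequality,
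\[
\log\chi(x)=\sum_{k\ge1}b_kx^k,\qquad|b_k|\le\frac d4\Big(\frac{8R}d\Big)^k .
\]
Put $\rho=\sqrt{6d/s}$. Then $8R\rho/d<2/3$, so
\[
\sum_{k\ge2}k(k-1)|b_k|\rho^{k-2}\le864R^2/d<s .
\]
Therefore $\psi(x)=-sx^2/2+\sum_{k\ge2}b_kx^k$ satisfies (2.2). The polynomial $\exp(-sD^2)f$ is a real translate of $\exp(\psi(D))\exp(-sD^2/2)M^d$, which belongs to $\B(\rho)$ by Theorems 2.1 and 2.2.
\end{proof}

The order $R^2/d$ cannot be improved. For even $d$ and $f(x)=(x^2+R^2)^{d/2}$, the sum of the squares of the zeros of $\exp(-sD^2)f$ is $2sd(d-1)-dR^2$, which is negative when $s<R^2/(2d-2)$.

\begin{thebibliography}{99}

\bibitem{BV} H. Bercovici and D. Voiculescu, \emph{Superconvergence to the central limit and failure of the Cram\'er theorem for free random variables}, Probab. Theory Related Fields 103 (1995), 215--222.

\bibitem{BKS} P. Br\"and\'en, I. Krasikov and B. Shapiro, \emph{Elements of P\'olya-Schur theory in finite difference setting}, arXiv:1204.2963.

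\bibitem{dB} N. G. de Bruijn, \emph{The roots of trigonometric integrals}, Duke Math. J. 17 (1950), 197--226.

\bibitem{C} A. Campbell, \emph{Free infinite divisibility, fractional convolution powers, and Appell polynomials}, arXiv:2412.20488.

\bibitem{CJ} A. Campbell and J. Jalowy, \emph{P\'olya-Schur problems and free probability}, arXiv:2605.31356.

\bibitem{CC} T. Craven and G. Csordas, \emph{Differential operators of infinite order and the distribution of zeros of entire functions}, J. Math. Anal. Appl. 186 (1994), 799--820.

\bibitem{GSS} J. Garza-Vargas, N. Srivastava and Z. Stier, \emph{Finite free information inequalities}, arXiv:2602.15822.

\bibitem{G} A. A. Gonchar, \emph{A local condition of single-valuedness of analytic functions}, Mat. Sb. 89 (1972), 148--164.

\bibitem{H} J. Holland, \emph{A new hyperbolicity wedge and a joint semicircle limit for Jensen polynomials of Riemann's $\xi$-function}, arXiv:2608.08682.

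\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{KK} M.-H. Kim and Y.-O. Kim, \emph{On the P\'olya-Wiman properties of differential operators}, arXiv:1506.00350.

\bibitem{Le} B. Ja. Levin, \emph{Distribution of Zeros of Entire Functions}, revised edition, Amer. Math. Soc., 1980.

\bibitem{RS} Q. I. Rahman and G. Schmeisser, \emph{Analytic Theory of Polynomials}, Oxford University Press, 2002.

\bibitem{W} J. L. Walsh, \emph{On the location of the roots of certain types of polynomials}, Trans. Amer. Math. Soc. 24 (1922), 163--180.

\end{thebibliography}

\end{document}
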